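\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{defns}{Definitions}
\newtheorem*{rem}{Remark}
\newtheorem{exnum}{Example}

\newcommand{\BC}{\mathbb C}
\newcommand{\BD}{\mathbb D}
\newcommand{\BR}{\mathbb R}
\newcommand{\BT}{\mathbb T}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CB}{\mathcal B}
\newcommand{\CE}{\mathcal E}
\newcommand{\De}{\Delta}
\newcommand{\wDe}{\widehat\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\wGa}{\widehat\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\clos}{\operatorname{clos}}
\newcommand{\wind}{\operatorname{wind}}
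\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ran}{\operatorname{Range}}
\newcommand{\NDRN}{\operatorname{NDRN}}
\newcommand{\NDARN}{\operatorname{NDARN}}

\begin{document}

\title{Subnormal Operators, Ahlfors Type Curves\\
and Quadrature Domains:\\
Direct Proofs of Yakubovich's Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of three theorems of Yakubovich, which describe
quadrature domains, subnormal operators of finite type and Ahlfors type
curves by means of rational matrix functions that are normal on the unit
circle. The theorem on subnormal operators is deduced from the spectral
theorem and the theorems of Runge and Ahlfors. Xia's model and Hardy spaces
on Riemann surfaces are not needed, and the symbol comes out as a linear
pencil. The other two theorems follow from the Fej\'er--Riesz factorization
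of one explicit matrix. This also extends the theorem on curves to
non-analytic matrix functions.
\end{abstract}

\noindent Primary 47B20; Secondary 47B35, 30F50, 14P05

\setcounter{section}{-1}
\section{Introduction}

Yakubovich \cite{Y} found that a single class of rational matrix functions
describes each of the following objects:

(1) Quadrature domains of arbitrary connectivity;

(2) Subnormal operators of finite type without point masses;

(3) Pole definite Ahlfors type curves in $\BC^3$.

These descriptions are Theorems 1, 2 and 3 of \cite{Y}. We keep this
numbering and prove all three, the last two in a stronger form. We begin with
the definitions and the statements, and then compare the proofs. Throughout,
$\BD$ is the open unit disc, $\BT=\partial\BD$, and \textit{generic} means
``outside a finite set''.

\medskip
{\bf Rational matrix functions. }
For a rational $m\times m$ matrix function $F$, put
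$F_*(t)=F(\bar t^{-1})^*$. This function is rational and equals $F^*$ on
$\BT$.

\begin{defns}
We write $F\in\NDRN_m$ if $F(t)$ is normal for generic $t\in\BT$ and $F$ is
\textit{non-degenerate}, that is, $\det(F-\la I)\not\equiv0$ for every
$\la\in\BC$. If in addition $F$ has no poles in $\clos\BD$, we write
$F\in\NDARN_m$.
\end{defns}

For $F\in\NDARN_m$, let $\gamma(F)$ be the union of the spectra of the
matrices $F(t)$, $t\in\BT$. It is the set traced by continuous branches of
their eigenvalues. For $\la\notin\gamma(F)$, let $\wind_F(\la)$ be the
winding number of $\det(F-\la I)|\BT$ about the origin.

\medskip
{\bf Quadrature domains. }
A bounded plane domain $\Om$ is a \textit{quadrature domain} if the area
integral over $\Om$, as a functional on integrable analytic functions, is a
finite linear combination of values and derivatives at points of $\Om$.
As is implicit in \cite{Y}, domains are assumed to have no isolated boundary
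points. (Condition (1) below excludes such points, since a branch of
eigenvalues would have to be constant.)

\begin{thm}
A bounded domain $\Om$ is a quadrature domain if and only if, for some $m$,
there is $F\in\NDARN_m$ such that

{\bf (1)} $\gamma(F)=\partial\Om$;

{\bf (2)} $\wind_F=1$ on $\Om$;

{\bf (3)} $\wind_F=0$ on $\BC\setminus\clos\Om$.

\noindent For a quadrature domain with $p$ holes, one can take $m=p+1$.
\end{thm}

{\bf Subnormal operators. }
An operator $S$ on a Hilbert space $H\ne0$ is \textit{subnormal} if it is the
restriction of a normal operator to an invariant subspace. It is
\textit{pure} if it is normal on no nonzero invariant subspace, and it is
\textit{of finite type} if it is pure and $[S^*,S]=S^*S-SS^*$ has finite
rank. It \textit{has no point masses} if one of its normal extensions has no
eigenvalues.

We denote by $H^2_m\subset L^2_m$ the Hardy and Lebesgue spaces of
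$\BC^m$-valued functions on $\BT$, and by $M_F$ the multiplication by $F$ on
$L^2_m$. For $F$ bounded and analytic in $\BD$, the Toeplitz operator $T_F$
is $M_F|H^2_m$.

\begin{thm}
An operator $S$ is subnormal of finite type without point masses if and only
if it is unitarily equivalent to $T_F$ for some $m$ and some $F\in\NDARN_m$.
The symbol can always be taken in the form $F(t)=A+tB$.
\end{thm}

{\bf Ahlfors type curves. }
An algebraic curve $\De$ in $\BC^3$ will mean a finite union of irreducible
pieces, each with a multiplicity. Its \textit{desingularization} $\wDe$ is
the disjoint union of the compact Riemann surfaces of the pieces, each
repeated according to its multiplicity. The coordinates $z,w,t$ are
meromorphic functions on $\wDe$.

\begin{defn}
The curve $\De$ is \textit{of Ahlfors type} if $z$, $w$, $t$ are non-constant
on each piece, the involution $(z,w,t)\mapsto(\bar w,\bar z,\bar t^{-1})$
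preserves $\De$, and this involution fixes all points of $\wDe$ with $|t|=1$.
\end{defn}

Let $F\in\NDRN_m$. Consider the triples $(z,w,t)$ such that $t\ne0$ and the
matrices $F(t)$, $F_*(t)$ are finite and have a common eigenvector, with
eigenvalues $z$ and $w$ respectively. The closure of this set is denoted by
$\De_{(3)}(F)$. The multiplicity of a piece is the generic dimension of the
joint eigenspace on it.

\begin{thm}
A curve $\De$ in $\BC^3$ is of Ahlfors type if and only if
$\De=\De_{(3)}(F)$, with multiplicities, for some $m$ and some $F\in\NDRN_m$.
One can take $F\in\NDARN_m$ if and only if $z$ has no poles on the part
$\{|t|\le1\}$ of $\wDe$.
\end{thm}

The second assertion is Theorem 3 of \cite{Y}, where the condition on $z$ is
expressed by saying that $\De$ is pole definite and $|t|<1$ on $\De_+$ (see
the remark in \S4). The first assertion is the extension asked for in
\cite[\S1]{Y}. An algebraic proof is also asked for there, and \S4 provides
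one.

\medskip
{\bf Earlier work and the present proofs. }
The deepest of the three results is Theorem 2. Its proof in \cite{Y} starts
from the structure theorem for subnormal operators of finite type, which
comes from Xia's analytic model \cite{X1}, \cite{X3} and from the papers
\cite{Y1}, \cite{Y2}. That theorem represents $S$ on a subspace of finite
codimension in a sum of weighted vector Hardy spaces over bordered Riemann
surfaces. (For the rationally cyclic case, see McCarthy and Yang \cite{MY}.)
Theorems 1 and 3 are also proved in \cite{Y} through subnormal operators on
such spaces. Theorem 2 is quoted in later work on block Toeplitz operators,
for instance in \cite{CHL}, but we know of no other proof of it.

From \cite{Y} we keep the idea of composing an Ahlfors function with a
Blaschke product to obtain an isometry that commutes with $S$. The new point
is that this can be done before anything is known about the structure of $H$.
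We lift the spectral measure of the normal extension to an algebraic curve
and ask which functions on the curve leave $H$ invariant. An interpolation
formula and Runge's theorem supply enough of them, both to show that the
curve is separated and to produce the isometry. The curve is due to Xia, and
the fact that it is separated to \cite{Y1}; both are derived afresh here.
The observation that $F$ is a pencil when $F$ and $tF^*$ are both analytic
is familiar from models for the symmetrized bidisc and the tetrablock
\cite{AY}, \cite{Pal}. It makes the rationality of the symbol automatic.

For Theorem 3 we conjugate a companion matrix by a spectral factor of a
positive matrix function. Grinshpan, Kaliuzhnyi-Verbovetskyi, Vinnikov and
Woerdeman \cite{GKVW} used this device to construct determinantal
representations. Our positive matrix is an analogue of the Hermite matrix, or
trace form, which serves a similar purpose in \cite{NPT}, \cite{Han},
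\cite{KS}.

The paper is arranged as follows. In \S1 we list the four classical theorems
that we use; none of them concerns subnormal operators. In \S2 we derive
Theorem 2 from Lemma 1, which is proved in \S3. Theorems 3 and 1 are proved
in \S4 and \S5, independently of \S\S2, 3. Two examples are given in \S6.

\section{Separated surfaces, Ahlfors type functions and other classical
facts}

Let $X$ be a compact connected Riemann surface with an anti-analytic
involution $\de\mapsto\de^*$, and let $X_\BR$ be the set of its fixed points.
The set $X\setminus X_\BR$ is dense in $X$. Either it is connected, or it has
two components, each with boundary $X_\BR$ (see \cite{AG}). In the second
case $X$ is called \textit{separated}, and the two components are its
\textit{halves}.

\begin{thmA}[Ahlfors {\cite[Theorem 10]{Ahl}}]
Let $X_+$ be a half of a separated surface $X$. There is a meromorphic
function $t$ on $X$ such that $X_+=\{|t|<1\}$ and $X_\BR=\{|t|=1\}$. If $X_+$
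is planar and has $q$ boundary contours, one can choose $t$ of degree $q$.
\end{thmA}

\begin{thmB}[Runge; Behnke and Stein \cite{BS}]
Let $L$ be a compact subset of a connected non-compact Riemann surface $Y$,
and suppose that no component of $Y\setminus L$ is relatively compact in $Y$.
Then each function holomorphic near $L$ is a uniform limit on $L$ of
functions holomorphic on $Y$.
\end{thmB}

\begin{thmC}[matrix Fej\'er--Riesz theorem, see \cite{DR}]
Let $G$ be a matrix trigonometric polynomial with $G\ge0$ on $\BT$ and
$\det G\not\equiv0$. Then $G=\Theta^*\Theta$ on $\BT$ for a square matrix
polynomial $\Theta$ that is invertible at every point of $\BD$.
\end{thmC}

The last result is used only for Theorem 1, as it is in \cite{Y}.

\begin{thmD}[Aharonov and Shapiro \cite{AhSh}, Gustafsson \cite{Gu}]
A bounded domain $\Om$ is a quadrature domain if and only if some meromorphic
function on a separated surface maps one of the halves bijectively onto
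$\Om$.
\end{thmD}

\section{Vector Toeplitz operators. Proof of Theorem 2}

Let $N$ be a normal extension of $S$, acting on $K\supset H$. With respect to
$K=H\oplus H^\perp$, write
$N=\left(\begin{smallmatrix}S&R\\0&S_1\end{smallmatrix}\right)$.
The equality $N^*N=NN^*$ gives
\begin{equation}\label{block}
[S^*,S]=RR^*,\qquad S^*R=RS_1^*,\qquad S_1R^*=R^*S .
\end{equation}
By the first identity, any invariant subspace on which $N$ is normal reduces
$N$. So $S$ is pure if and only if no nonzero subspace of $H$ reduces $N$.
We may always replace $K$ by the smallest reducing subspace that contains
$H$; the extension is then called \textit{minimal}.

\begin{lem}
Let $S$ be of finite type without point masses, and let $N$ be its minimal
normal extension. There are a unitary operator $U$ on $K$, commuting with $N$
and $N^*$, and a polynomial $d\ne0$ such that
\begin{equation}\label{three}
UH\subset H,\qquad UN^*H\subset H,\qquad d(N)H\subset UH .
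\end{equation}
\end{lem}

We postpone the proof of this lemma to \S3.

\begin{proof}[Proof of Theorem 2]
{\bf a)} Let $S$ be of finite type without point masses. Take a minimal
normal extension $N$ without eigenvalues, and take $U$, $d$ from Lemma~1.

The space $\CE=H\ominus UH$ is finite dimensional. Indeed, if
$S^*x=\bar\la x$ and $R^*x=0$, then $N^*x=\bar\la x$, and so $x=0$. Hence
$\dim\Ker(S-\la I)^*\le\rank R<\infty$ for every $\la$. It follows that
$\Ker d(S)^*$ is finite dimensional, and this kernel contains $\CE$ by
(\ref{three}).

For all $n\in\BZ$ we have $NU^nH\subset U^nH$ and
$N^*U^nH\subset U^{n-1}H$. Therefore both $\bigcap_nU^nH$ and
$\clos\bigcup_nU^nH$ reduce $N$. The first space is zero by purity, and the
second is $K$ by minimality. Thus we have the Kolmogorov--Wold decompositions
$$
H=\bigoplus_{n\ge0}U^n\CE,\qquad K=\bigoplus_{n\in\BZ}U^n\CE .
$$
They identify $K$ with $L^2_m$, $H$ with $H^2_m$ and $U$ with $M_t$, where
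$m=\dim\CE$. Since $N$ commutes with $M_t$, it equals $M_F$ for a bounded
matrix function $F$. Both $M_F$ and $UN^*=M_{tF^*}$ leave $H^2_m$ invariant.
So the Fourier coefficients of $F$ vanish for $n<0$ and for $n>1$, that is,
$F(t)=A+tB$.

The matrices $F(t)$, $t\in\BT$, are normal because $N$ is. If
$\det(F-\la I)\equiv0$, then $(F-\la I)x\equiv0$ for some nonzero vector
polynomial $x$, which would be an eigenvector of $N$. Hence $F\in\NDARN_m$
and $S=T_F$.

{\bf b)} Let $F\in\NDARN_m$. Then $N=M_F$ is a normal extension of $T_F$. It
has no eigenvalues, since each function $\det(F-\la I)$ has finitely many
zeros. Choose a finite Blaschke product $b$ such that $bF_*$ has no poles in
$\clos\BD$. Then $N^*bH^2_m\subset H^2_m$, so $R^*$ vanishes on a subspace of
finite codimension. By (\ref{block}), $[T_F^*,T_F]$ has finite rank.

To prove purity, let $x$ belong to a subspace of $H^2_m$ that reduces $N$,
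and let $E$ be the spectral measure of $N$. Fix $\la\in\BC$. The matrix
$F(t)-\la I$ is invertible for some $t\in\BT$. So there are an open disc
$O\ni\la$ and an arc of $\BT$ on which $F(t)$ has no eigenvalues in $O$. The
function $E(O)x$ lies in $H^2_m$ and vanishes on this arc, hence it is zero.
Finitely many such discs cover $\sigma(N)$, and therefore $x=0$.
\end{proof}

\section{The curve of a subnormal operator. Proof of Lemma 1}

In this section $S$ is of finite type, and $N$ is a minimal normal extension
without eigenvalues. Put $r=\rank R$, so that $1\le r<\infty$.

\begin{lem}
There is a polynomial $Q(z,w)$ of degree $r$ in $w$, with leading coefficient
$a(z)\not\equiv0$, such that $Q(N,N^*)=0$ and $a(N)N^*H\subset H$.
\end{lem}

\begin{proof}
Put $M=\Ran R\subset H$ and $M'=\Ran R^*\subset H^\perp$. By (\ref{block}),
$S^*M\subset M$ and $S_1M'\subset M'$. Hence $N^*M$ and $NM'$ are contained
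in $M\oplus M'$. Choose a basis $e_1,\dots,e_r$ of $M$ and a basis
$e_{r+1},\dots,e_{2r}$ of $M'$, and define a matrix $\alpha$ by
$$
N^*e_i=\sum_k\alpha_{ik}e_k\quad(i\le r),\qquad
Ne_i=\sum_k\alpha_{ik}e_k\quad(i>r).
$$
Put $Q(z,w)=\det\big(\diag(wI_r,zI_r)-\alpha\big)$. Since $N$ and $N^*$
commute, Cramer's rule gives $Q(N,N^*)e_k=0$ for all $k$.

The closed range $K_0$ of the normal operator $Q(N,N^*)$ therefore reduces
$N$ and is orthogonal to $M\oplus M'$. Let $P$ be the orthogonal projection
onto $H$. For $x\in K_0$ we have $R^*Px=0$ and $R(I-P)x=0$, which means that
$N^*Px=PN^*x$ and $NPx=PNx$. So $\clos PK_0$ reduces $N$, and it is zero by
purity. Thus $K_0\perp H$, and $K_0=0$ by minimality.

The coefficient $a(z)$ of $w^r$ in $Q$ is the characteristic polynomial of
$S_1|M'$, whence $a(N)M'\subset H$. It remains to note that
$N^*H\subset H\oplus M'$.
\end{proof}

{\bf Lifting the spectral measure. }
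The spectral measure $E$ of $N$ has no atoms and is carried by the set
$\{\la:Q(\la,\bar\la)=0\}$. Let $Q_j$ be those distinct irreducible factors
of $Q$ for which the set $\{\la:Q_j(\la,\bar\la)=0\}$ has nonzero
$E$-measure. Each of these sets is infinite. Consequently, $z$ and $w$ are
non-constant on the curve $Q_j=0$. Moreover, this curve coincides with its
image under $(z,w)\mapsto(\bar w,\bar z)$, because the two have infinitely
many common points. So its compact Riemann surface $X_j$ carries an
anti-analytic involution.

Let $X$ be the disjoint union of the $X_j$. A generic point $(\la,\bar\la)$
of the curve $\prod_jQ_j=0$ has exactly one preimage in $X$, which must lie
in $X_\BR$. We may therefore regard $E$ as a measure on $X_\BR$. It has no
atoms, and $E(X_j)\ne0$ for each $j$. On its closed support $\Ga$ we have
$w=\bar z$ and $|z|\le\|N\|$. For bounded Borel functions $f$ on $\Ga$, put
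$\Phi(f)=\int f\,dE$. Then $\Phi(z)=N$ and $\Phi(w)=N^*$. Define
$$
\CB=\{f:\ \Phi(f)H\subset H\}.
$$
This is an algebra, and it is closed under bounded pointwise convergence off
a finite set. It contains all entire functions of $z$. By Lemma 2, it also
contains $v=a(z)w$.

Let $Y$ be the surface $X$ with the poles of $z$ removed. The next lemma is
the classical construction of a universal denominator.

\begin{lem}
There is a meromorphic function $c$ on $X$, with finitely many zeros and with
no poles in $Y$, such that $cf\in\CB$ for every $f$ holomorphic on $Y$.
\end{lem}

\begin{proof}
Multiplying the equation $Q(z,w)=0$ by $a(z)^{r-1}$, we get a monic equation
for $v$ with coefficients in $\BC[z]$. So $v$ is holomorphic on $Y$. For
generic $\la$, the fibre $z^{-1}(\la)$ consists of $n=\deg z$ points
$\de_1,\dots,\de_n$, and the values $v_i=v(\de_i)$ are distinct. Given $f$
holomorphic on $Y$, write
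$$
\sum_{i=1}^nf(\de_i)\prod_{l\ne i}(s-v_l)=\sum_{k=0}^{n-1}g_k(\la)s^k .
$$
The $g_k$ are single-valued and holomorphic off a finite set. They are
locally bounded, because $z:Y\to\BC$ is proper, and so they are entire.
Setting $s=v_i$ gives
$$
cf=\sum_kg_k(z)v^k\in\CB,\qquad\text{where}\quad
c(\de_i)=\prod_{l\ne i}(v_i-v_l).
$$
For $f=1$ the $g_k$ are polynomials. Hence $c$ is a polynomial in $z$ and
$v$, and it is nonzero at generic points of $X$.
\end{proof}

Let $\wGa$ be the union of $\Ga$ and of those components of $X\setminus\Ga$
that contain no pole of $z$. It is a compact subset of $Y$, and no component
of $Y\setminus\wGa$ is relatively compact in $Y$. By Lemma 3 and Theorem B,
applied to each surface $Y\cap X_j$,
\begin{equation}\label{runge}
cf\in\CB\quad\text{for every $f$ holomorphic near $\wGa$.}
\end{equation}

\begin{lem}
Each $X_j$ is separated, $\Ga=X_\BR$, and $\wGa\cap X_j$ is the closure of a
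half of $X_j$.
\end{lem}

\begin{proof}
Suppose that $\wGa\cap X_j\subset\Ga$, and let $\chi$ be the indicator
function of $X_j$. Then all functions $\chi z^kw^l$, $k,l\ge0$, are
holomorphic near $\wGa$. By (\ref{runge}), all the spaces
$N^kN^{*l}\Phi(c\chi)H$ lie in $H$. Their closed span reduces $N$, so
$\Phi(c\chi)H=0$ by purity, and $\Phi(c\chi)=0$ by minimality. This is
impossible, since $c$ has finitely many zeros, $E$ has no atoms and
$E(X_j)\ne0$.

Thus $X_j\setminus\Ga$ has a component without poles of $z$. It also has a
component with a pole, because $z$ is non-constant. Its dense subset
$X_j\setminus X_\BR$ is therefore disconnected, that is, $X_j$ is separated.
A point of $X_j\cap X_\BR$ outside $\Ga$ would join the two halves. So there
is no such point, the components of $X_j\setminus\Ga$ are the two halves, and
exactly one of them is free of poles.
\end{proof}

\begin{proof}[Proof of Lemma 1]
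By Lemma 4 and Theorem A, there is a meromorphic function $t$ on $X$ such
that $\wGa=\{|t|\le1\}$ and $\Ga=\{|t|=1\}$. Put $X_+=\{|t|<1\}$. We claim
that \textit{a meromorphic function $f$ on $X$ belongs to $\CB$ whenever $f$
has no poles on $\Ga$ and $f/c$ has no poles in $X_+$.}

Indeed, list the zeros of $c$ on $\Ga$ with their multiplicities, let
$\tau_1,\dots,\tau_k\in\BT$ be the values of $t$ at them, and put
$$
h_\eps=\prod_{i=1}^k\frac{t-\tau_i}{t-(1+\eps)\tau_i},\qquad\eps>0 .
$$
Then $h_\eps f/c$ is holomorphic near $\wGa$, so $h_\eps f\in\CB$ by
(\ref{runge}). On $\Ga$ we have $|h_\eps|\le1$, and $h_\eps\to1$ off a finite
set as $\eps\to0$. This proves the claim.

Choose a finite Blaschke product $b$ such that $u=b\circ t$ vanishes to a
high order at all zeros of $c$ and all poles of $w$ in $X_+$. Next, choose a
polynomial $d\ne0$ such that $d(z)$ vanishes to a high order at all zeros of
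$uc$ in $X_+$. This is possible because $z$ is finite on $X_+$. If the orders
are large enough, the claim applies to the three functions
$$
u,\qquad uw,\qquad d(z)/u .
$$
Since $|u|=1$ on $\Ga$, the operator $U=\Phi(u)$ is unitary, and the
membership of these functions in $\CB$ is exactly (\ref{three}).
\end{proof}

\section{Proof of Theorem 3}

Two irreducible curves with infinitely many common points coincide. It
follows that a curve, on whose pieces $z,w,t$ are non-constant, is of Ahlfors
type if and only if $w=\bar z$ at its generic points with $|t|=1$.

\begin{lem}
Let $F\in\NDRN_m$. Then $\De=\De_{(3)}(F)$ is an Ahlfors type curve, and for
generic $\tau$,
\begin{equation}\label{det}
\det\big(F(\tau)-\la I\big)
=\prod_{\de\in\wDe:\ t(\de)=\tau}\big(z(\de)-\la\big).
\end{equation}
\end{lem}

\begin{proof}
At generic points of $\BT$, the matrix $F_*=F^*$ is a linear combination of
$I,F,\dots,F^{m-1}$. A linear system over $\BC(t)$ that is solvable at
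infinitely many values of $t$ is solvable over $\BC(t)$, as one sees by
comparing ranks. So $F_*=\rho(t,F)$ for some $\rho\in\BC(t)[z]$. Hence, for
generic $t$, the joint eigenspaces of $F(t)$ and $F_*(t)$ are just the
eigenspaces of $F(t)$, and $w=\rho(t,z)$.

The closure $\De'$ of the resulting set of triples is an algebraic curve: it
is the graph of $\rho$ over the curve $\det(F(t)-zI)=0$. On each of its
pieces $t$ is non-constant, and so is $z$, by non-degeneracy. Over generic
points of $\BT$ we have $w=\bar z$. Thus $w$ is non-constant too, and $\De'$
is of Ahlfors type.

The exceptional values of $t$ add no points. Indeed, if a polynomial $q$
vanishes on $\De'$, then $q(F,F_*,t)=0$ on $\BT$ by normality, and hence
identically. So $q$ vanishes on $\De$, and $\De=\De'$. Finally, the geometric
and the algebraic multiplicity of the eigenvalue $z$ are generically constant
on each piece, and they agree over $\BT$. This gives (\ref{det}).
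\end{proof}

\begin{proof}[Proof of Theorem 3]
{\bf a)} If $F\in\NDRN_m$, then $\De_{(3)}(F)$ is of Ahlfors type by Lemma 5.
If $F\in\NDARN_m$, then $|z|\le\max_{\clos\BD}\|F\|$ on $\{|t|\le1\}$.

{\bf b)} Let $\De$ be of Ahlfors type. Direct sums of matrix functions
correspond to unions of curves, with multiplicities added. So we may assume
that $\De$ is irreducible, of multiplicity one. Let $m$ be the degree of $t$
on $\wDe$, and let $(z_i,w_i,\tau)$, $1\le i\le m$, be the points of $\De$
over a generic $\tau$. For $\tau\in\BT$ we have $w_i=\bar z_i$, and so the
$z_i$ are distinct.

Let $Z(\tau)$ be the companion matrix of $\prod_i(\la-z_i)$, that is, the
matrix of multiplication by $\la$ modulo this polynomial in the basis
$1,\la,\dots,\la^{m-1}$. Put
$$
G(\tau)=\Big(\sum_{i=1}^mw_i^{\,j}z_i^k\Big)_{j,k=0}^{m-1}.
$$
The entries of $Z$ and $G$ are symmetric functions of the fibre, hence
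rational functions of $\tau$. If $V=(z_i^k)_{i,k}$ is the Vandermonde matrix
and $D=\diag(z_1,\dots,z_m)$, then at generic points of $\BT$
$$
VZ=DV,\qquad G=V^*V>0 .
$$
Let $q$ be a common denominator of the entries of $G$. By Theorem C,
$|q|^2G=\Theta^*\Theta$ on $\BT$ for a matrix polynomial $\Theta$ that is
invertible in $\BD$. Define
$$
F=\Theta Z\Theta^{-1}.
$$
At generic points of $\BT$, the matrix $W=qV\Theta^{-1}$ is unitary and
$F=W^{-1}DW$. So $F$ is normal there, with simple eigenvalues $z_i$. It is
non-degenerate because $z$ is non-constant. The curves $\De_{(3)}(F)$ and
$\De$ have the same points, each of multiplicity one, over generic
$\tau\in\BT$. Hence they coincide.

Suppose now that $z$ has no poles on $\{|t|\le1\}$. Then $Z$ has no poles in
$\BD$, and neither has $F$. On $\BT$, the norm $\|F\|=\max_i|z_i|$ is
bounded, so there are no poles on $\BT$ either. Thus $F\in\NDARN_m$.
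\end{proof}

\begin{rem}
In \cite{Y}, pole definiteness of $\De$ refers to its projection onto the
$zw$-plane: each piece of the projection has to be separated, with a closed
half free of poles of $z$. This follows from our condition that $z$ has no
poles on $\{|t|\le1\}$. Indeed, let $X'$ be the Riemann surface of the
projection of a piece, and let $L\subset X'$ be the image of $\{|t|\le1\}$.
Then $L$ is compact, has interior points and contains no pole of $z$. Its
boundary lies in $X'_\BR$, because the projection is an open map. So $X'$ is
separated and $L$ is the closure of a half. Conversely, the hypothesis of
\cite[Theorem 3]{Y} includes the requirement that $\{|t|<1\}$ consist of
halves free of poles, and it excludes poles at real points. The two
hypotheses are therefore the same.
\end{rem}

\section{Proof of Theorem 1}

Let $F\in\NDARN_m$, and let $X$ be the desingularization of $\De_{(3)}(F)$.
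Put $X_+=\{|t|<1\}$ and $\Ga=\{|t|=1\}=X_\BR$. By (\ref{det}) and the
argument principle,
\begin{equation}\label{wind}
\gamma(F)=z(\Ga),\qquad
\wind_F(\la)=\#\{\de\in X_+:z(\de)=\la\}\quad(\la\notin z(\Ga)),
\end{equation}
where solutions are counted with multiplicities.

\begin{proof}[Proof of Theorem 1]
{\bf a)} Let $\Om$ be a quadrature domain with $p$ holes. By Theorem D, there
are a separated surface $X$ and a meromorphic function $z$ on it that maps a
half $X_+$ bijectively onto $\Om$. Then $z$ has no poles on $\clos X_+$, and
$z(X_\BR)=\partial\Om$. Put $w(\de)=\overline{z(\de^*)}$, and take $t$ of
degree $p+1$ from Theorem A. The map $(z,w,t)$ is injective on
$X_+=t^{-1}(\BD)$. So $X$ is the desingularization of its image $\De$, which
is an Ahlfors type curve. The construction of \S4 gives $F\in\NDARN_{p+1}$
with $\De_{(3)}(F)=\De$. Properties (1)--(3) now follow from (\ref{wind}).

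{\bf b)} Let $F$ satisfy (1)--(3), and define $X$ as before (\ref{wind}).
Suppose that $z(\de)=z(\de')$ for two distinct points $\de\in X_+$ and
$\de'\in\clos X_+$. Since $z$ is an open map, it takes every value in some
nonempty open set at least twice on $X_+$. The set $z(\Ga)=\partial\Om$ is
nowhere dense, so this contradicts (2), (3) and (\ref{wind}).

Hence $z$ is injective on $X_+$ and omits $\partial\Om$ there. By
(\ref{wind}), it maps $X_+$ bijectively onto $\Om$. In particular, $X_+$ is
connected, so $X$ is connected and $X_+$ is one of its halves. By Theorem D,
$\Om$ is a quadrature domain.
\end{proof}

\section{Concrete examples}

\begin{exnum}[a pencil for a scalar symbol]
Let $S$ be the multiplication by $s+\beta s^2$ on the scalar space $H^2$ of
functions of $s$. The operator $U=M_{s^2}$ satisfies (\ref{three}), with
$d(z)=z^2$. The space $\CE$ has the basis $1,s$, and the proof of Theorem 2
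gives
$$
F(t)=\begin{pmatrix}0&0\\1&0\end{pmatrix}
+t\begin{pmatrix}\beta&1\\0&\beta\end{pmatrix}.
$$
In general, a pencil $A+tB$ is normal on $\BT$ if and only if $A^*B=BA^*$ and
$[A^*,A]+[B^*,B]=0$. So the operators of Theorem 2 are described by the
non-degenerate solutions of these two matrix equations.
\end{exnum}

\begin{exnum}[quadrature domains with one hole]
Here $m=2$. The functions $\mu=(z_1+z_2)/2$ and $\kappa=(z_1-z_2)^2/4$ are
rational in $t$ and have no poles in $\clos\BD$. If we use the basis
$1,\la-\mu$ in \S4, then
$Z=\left(\begin{smallmatrix}\mu&\kappa\\1&\mu\end{smallmatrix}\right)$, and
$G=2\diag(1,|\kappa|)$ on $\BT$. So only a scalar factorization
$|\kappa|=|h|^2$ is needed, with $h$ rational and without zeros or poles in
$\BD$. The function $\theta=\kappa/h^2$ is a finite Blaschke product, and
$$
F=\begin{pmatrix}\mu&h\theta\\h&\mu\end{pmatrix}.
$$
Every quadrature domain with one hole thus arises, in the sense of Theorem 1,
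from a matrix function of this form.
\end{exnum}

\end{document}
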